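\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Non-universality of diffusion-limited aggregation]{Non-universality of diffusion-limited aggregation in uniformly elliptic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\eps>0$, we construct stationary, ergodic and uniformly elliptic conductances on $\Z^2$ for which the diffusion-limited aggregate with $n$ particles has radius at most $n^{1/2+\eps}$. We construct other such conductances for which the radius is at least $n^{1/2+c}$, with $c>0$. Thus the aggregate can be nearly compact or fractal, although in both cases the random walk converges to a Brownian motion. The proof is a renormalization based on Harnack inequalities.
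\end{abstract}

\maketitle

\section{Introduction and results}

Diffusion-limited aggregation (DLA) is the random set obtained by attaching particles to a seed, one at a time, at places chosen according to the harmonic measure from infinity. Witten and Sander \cite{WS} introduced it as a model of fractal growth. On $\Z^2$, the radius $R_n$ of the aggregate with $n$ particles eventually satisfies
$$cn^{1/2}\le R_n\le Cn^{2/3}.$$
The lower bound comes from counting sites and the upper bound is due to Kesten \cite{Ke}. Neither exponent has been improved. Losev and Smirnov \cite{LS} found another proof of the upper bound. Dembo and Junge \cite{DJ} recently excluded limit shapes of full density, and they list $R_n/\sqrt n\to\infty$ as an open question.

The process can be defined on any graph where the harmonic measure from infinity exists. With this application in view, Boivin and Rau \cite{BR} proved its existence for uniformly elliptic conductances and for supercritical percolation clusters. Kesten's method was extended to many graphs by Benjamini and Yadin \cite{BY} and to random planar maps by Mithal \cite{Mi}. Precise growth rates are known in geometries far from the Euclidean one, such as trees \cite{BPP} and spanning-tree-weighted maps \cite{GP}.

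In a stationary, ergodic and uniformly elliptic environment, the walk satisfies Gaussian bounds and Harnack inequalities \cite{De}, and it converges to a Brownian motion \cite{ADS}. It is natural to ask whether the growth exponent of DLA is then independent of the environment. We show that it is not. In one environment we bring Kesten's exponent down to $1/2+\eps$. In another we improve the trivial lower bound by a power. To our knowledge, neither improvement was known in any environment of this class. A dependence of the exponent on lattice anisotropy had been predicted on heuristic grounds in \cite{TS} and \cite{BBRT}.

The proof exploits the difference between a flat front, which needs a time of order $R^2$ to advance by $R$, and a needle, which needs a time of order $R^{3/2}$. We build environments that imitate any directed subgraph of $\Z^2$: the aggregate is forced to follow the arcs quickly, and all its other moves are slow. With directed graphs at one scale we can impose flat fronts in some places and needles in others. This produces directed graphs at a larger scale, with a better contrast.

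Several ingredients are borrowed. Bounding the growth along ancestral lines is Kesten's idea \cite{Ke}, and exponential clocks are used in \cite{BPP}. The time integral of the potential is the analogue of the odometer of internal aggregation \cite{LP}. Hierarchies of simulations that correct their own errors come from the work of Tsirelson \cite{Ts} and G\'acs \cite{Ga} on reliable automata.

The letters $c$ and $C$ denote positive constants which may vary from line to line. Balls $B(x,R)$ and distances are Euclidean unless otherwise stated. A function on $\Z^2$ is evaluated at a point of the plane by taking a nearest site.

\subsection{Aggregates on weighted graphs}

A \emph{medium} is a function $a$ from the edges of $\Z^2$ to a compact subinterval of $(0,\infty)$. The random walk jumps from $x$ to $y$ with probability proportional to $a(x,y)$. We write $\cL f(x)=\sum_y a(x,y)(f(y)-f(x))$, and $\cE$ is the associated Dirichlet form.

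For a finite set $A$, let $g_A$ be the Green function of $-\cL$ killed on $A$. We have $g_A(x,z)=P_x(\text{hit } z\text{ before }A)\,g_A(z,z)$. Hence $u_A(z)=\lim_{x\to\infty}g_A(x,z)$ exists, by the existence of the harmonic measure \cite[Theorem 1.7]{BR}. The function $u_A$ is nonnegative, zero on $A$ and harmonic off $A$, and $\sum_x\cL u_A(x)=1$. It is subharmonic everywhere. Since $g_A(z,z)$ is an effective resistance,
\begin{equation}\label{log}
u_A(z)\le C(a)\ln(2+\operatorname{dist}(z,A)).
\end{equation}

The aggregate starts from one site, the origin. When it is equal to $A$, a site $y\notin A$ is attached to a \emph{parent} $x\in A$ with probability $a(x,y)u_A(y)$. This is the probability that a walk from infinity enters $A$ through the edge $yx$.

We run the process in continuous time and write $A_t$ and $u_t=u_{A_t}$. Each edge $e$ has a \emph{clock} $\xi_e$, and the clocks are independent exponential variables of mean one. While $x\in A_t$ and $y\notin A_t$, the \emph{flux} through $e=xy$ is $a(x,y)u_t(y)$. The site $y$ is attached to $x$ when the time integral of this flux reaches $\xi_e$. The total flux is one, so $|A_t|/t\to1$ almost surely. A set is \emph{vacant} if it does not meet the aggregate.

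Let $T(x)$ be the time at which $x$ is attached. A \emph{lineage} is a path $\gamma=(x_0,\dots,x_k)$ in which each site is the parent of the next. Its \emph{cost at radius $\rho$} is
$$\sum_{i<k}\int_{T(x_i)}^{T(x_{i+1})}\max_{B(x_i,\rho)}u_t\,dt .$$

\subsection{Results on the growth exponent}

\begin{thmI}
For every $\eps>0$ there is a stationary ergodic medium on $\Z^2$, taking finitely many values and with $\P(a(e)\ne1)\le\eps$ for every edge $e$, such that almost surely
$$\limsup_{n\to\infty}\frac{\ln R_n}{\ln n}\le\frac12+\eps .$$
\end{thmI}

\begin{thmII}
There are $c>0$ and a stationary ergodic medium on $\Z^2$, taking finitely many values, such that almost surely
$$\liminf_{n\to\infty}\frac{\ln R_n}{\ln n}\ge\frac12+c .$$
\end{thmII}

Taking $\eps<c$ gives the following.

\begin{cor}
There is no growth exponent common to DLA in all stationary, ergodic and uniformly elliptic environments on $\Z^2$.
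\end{cor}

\begin{rem}
Our media are hierarchical and have a large ellipticity constant. The theorems do not settle the case of constant or of independent conductances. They show that a proof of fractal growth cannot rest only on ellipticity, ergodicity and the resulting estimates for the walk, if it is to give an exponent uniform over this class.
\end{rem}

The potential theory that we need is in section \ref{secH}. In section \ref{secS} we define simulations, state the renormalization result (proposition \ref{main}) and deduce both theorems. Sections \ref{secB}, \ref{secL} and \ref{secW} contain the constructions, which are assembled in the last section.

\section{Harnack inequalities}\label{secH}

The ellipticity constant of our media depends on a large integer $b$, and we need estimates that do not. The \emph{nodes} are the points of $2b\Z^2$ and the midpoints of the sides of this grid. They cut the grid into segments of length $b$.

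\begin{defn}
A medium is admissible if each segment carries a link, that is, a connected subgraph of $\Z^2$ made of its two nodes and of sites of the open square having the segment as a diagonal, and if the following hold. The effective conductance of each link between its nodes is $1$. Each link contains a path of resistance at most $2$ between its nodes, called its trunk. All edges outside the links have conductance $e^{-b}$.
\end{defn}

Given a function $\varphi$ on the plane, let $\hat\varphi$ be harmonic inside each link, for the conductances of that link, and equal to $\varphi$ at the nodes and outside the links. Suppose that $\varphi$ is $C/\rho$-Lipschitz and supported in a ball of radius $C\rho$, with $\rho\ge b$. Then
\begin{equation}\label{cut}
\cE(\hat\varphi,\hat\varphi)\le C,\quad\text{and the edges outside the links contribute at most } Cb^2e^{-b}.
\end{equation}

In the rest of this section, the unit of length is any number larger than $10^5b$. The medium only has to be admissible in the regions that appear in the statements.

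\begin{lem}\label{har}
There are absolute constants $c,C$ such that the following hold for $\rho\ge1/100$.

(a) If $u\ge0$ is harmonic in $B(x,4\rho)$, then $\max_{B(x,\rho)}u\le C\min_{B(x,\rho)}u$.

(b) Let $U$ be a connected set meeting $B(x,\rho)$ and the complement of $B(x,2\rho)$. The walk started in $B(x,\rho)$ hits $U$ before leaving $B(x,5\rho)$ with probability at least $c$.
\end{lem}

\begin{proof}
This is the classical planar argument. Let $g>0$ be superharmonic in $B(x,4\rho)$. Let $f=\hat\varphi$ be equal to $1$ on $B(x,2\rho)$ and supported in $B(x,3\rho)$. The inequality $\cE(g,f^2/g)\ge0$ can be written
$$\sum_{yz}a(y,z)\Big(f(y)\sqrt{g(z)/g(y)}-f(z)\sqrt{g(y)/g(z)}\Big)^2\le\cE(f,f).$$
Hence the energy of $\ln g$ in $B(x,2\rho)$ is at most $C$. Let $k$ be the ratio of the lengths $\rho$ and $b$. The trunks form $ck$ disjoint circuits in $B(x,2\rho)$ around $B(x,\rho)$, each of resistance at most $Ck$. One of them carries an energy at most $C/k$. On this circuit $\max g\le C\min g$, by the Cauchy--Schwarz inequality.

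The maximum principle gives (a). For (b), take for $g$ the hitting probability and note that the circuit meets $U$.
\end{proof}

We shall often chain (a). In particular, let $u\ge0$ be harmonic in a convex set of diameter $R\ge2$ which contains a ball of radius $cR$. Then the values of $u$ at two points at distance at least $1$ from the boundary agree up to a factor $R^C$.

For $0<\alpha\le1/100$ and a unit vector $\nu$, put
$$\Gamma(z,\nu)=\{x:\ (x-z)\cdot\nu\ge\alpha|x-z|\}.$$

\begin{lem}\label{sec}
Fix $\alpha$ and $\omega\in[\pi/3,\pi)$, and let $b$ be large enough. Let $u=u_A$ with $A$ connected and $\diam A\ge10$, and let $1\le\rho\le R$. Given $\mu\ge0$, call a point low if it is within distance $2$ of a site where $u\le\mu$. The constants below depend only on $\alpha$ and $\omega$, and those in (b) are absolute.

(a) If the sector with apex $z$, axis $\nu$ and half-angle $\omega$ is vacant between the radii $\rho/2$ and $2R$, then
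$$u(z+R\nu)\le C(R/\rho)^{\pi/(2\omega)+\alpha}\,u(z+\rho\nu).$$

(b) If all points of $B(z,R)$ are low, then $\max_{B(z,R/2)}u\le\mu+Ce^{-cR}\max_{B(z,2R)}u$.

(c) If all points of $\Gamma(z,\nu)$ between the radii $\rho$ and $R$ are low, then
$$\max_{B(z,\rho)}u\le\mu+C(\rho/R)^{1-2\alpha}\max_{B(z,2R)}u.$$
\end{lem}

\begin{proof}
Consider the Dirichlet problem with continuous data in a bounded Lipschitz domain dilated by $\rho$. We claim that, as $b,\rho\to\infty$, the discrete solution $f$ converges uniformly to the classical one. The convergence is uniform in the medium and in the position of the domain.

Indeed, lemma \ref{har} gives asymptotic equicontinuity up to the boundary. Let $\varphi$ be a dilated test function, so that $\cE(f,\hat\varphi)=0$. By Caccioppoli's inequality and (\ref{cut}), the edges outside the links contribute $o(1)$ to this sum. A link with nodes $v,v'$ contributes exactly $(f(v)-f(v'))(\varphi(v)-\varphi(v'))$. After a summation by parts, we see that every limit point is weakly harmonic. This proves the claim.

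(a) Let $\lambda$ be large. By lemma \ref{har}, $u\ge c\,u(z+\lambda\rho\nu)$ on the middle third of the arc of radius $\lambda\rho$. In the sector between the radii $\rho/2$ and $\lambda\rho$, the Brownian harmonic measure of this third from $z+\rho\nu$ is at least $c\lambda^{-\pi/(2\omega)}$. Here $c$ does not depend on $\lambda$. Fix $\lambda$ with $c^2\ge2\lambda^{-\alpha}$. For large $\rho$, the claim gives $u(z+\lambda\rho\nu)\le\lambda^{\pi/(2\omega)+\alpha}u(z+\rho\nu)$. We iterate, and use lemma \ref{har} for the bounded number of remaining scales.

(b) By the minimum principle, every component of $U=\{u\le\mu\}$ is infinite or contains $A$. By lemma \ref{har}(b), the walk from a low point hits $U$ before moving by $10$ with probability at least $c$. It remains to use the Markov property and the subharmonicity of $u$.

(c) Let $f$ be the probability of leaving $B(z,\lambda\rho)$ before hitting $U$. It is subharmonic in this ball. As in (b), $f\to0$ on compact subsets of the interior of the rescaled set $\Gamma(z,\nu)\cap B(z,\lambda\rho)$, when $\rho$ becomes large compared with the inner radius in the statement. Apply the claim in the sector of axis $-\nu$ and half-angle $\pi/2+2\alpha$, with data equal to $1$ near the apex and the arc and to $0$ on the rest of the sides. We get $f\le C\lambda^{-\pi/(\pi+4\alpha)}\le\lambda^{-1+2\alpha}$ on $B(z,2\rho)$, for a suitable fixed $\lambda$. We iterate as before.
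\end{proof}

We also need a crude bound on the total exposure of a region that the aggregate has reached.

\begin{lem}\label{crude}
Let $R\ge1$, and let $Q$ be the same length in lattice units. Suppose that $A_t$ meets $B(x,R)$, that $\diam A_t\ge1$, and that the clocks in $B(x,10R)$ have sum at most $Q^3$. Then $\int_t^\infty\max_{B(x,R)}u_{t'}\,dt'\le CQ^6$.
\end{lem}

\begin{proof}
Let $w$ be the integral of $u$ over a bounded interval starting at $t$. Then $0\le\cL w(y)\le\sum_{e\ni y}\xi_e$. In $B(x,9R)$ write $w=f-g$, where $f$ is harmonic and $g$ is the Green potential of $\cL w$. The set $A_t$ contains a site $z\in B(x,2R)$ of a trunk, and the resistance from $z$ to the boundary is at most $CQ$. Hence $f(z)=g(z)\le CQ^4$. By lemma \ref{har}, $w\le f\le CQ^4$ on $B(x,R)$. Now sum over the sites.
\end{proof}

\section{Simulations and proofs of Theorems I and II}\label{secS}

\subsection{Simulations}

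A \emph{pattern} is a directed graph $G$ on $\Z^2$ whose arcs join nearest neighbours. We say that $x$ \emph{leads to} $y$ if there is a directed path from $x$ to $y$. The pattern is \emph{drained} if every vertex leads to infinitely many vertices. Each edge $xy$ is cut into two half-edges. The one at $x$ is \emph{open} if $x\to y$ is an arc, and \emph{closed} otherwise. The \emph{drains} to a set $S$ of vertices are the arcs that decrease the $\ell^1$ distance to $S$.

A pattern is drawn with \emph{mesh} $\ell$ by placing the vertex $x$ at the site $\ell x$. We then take $\ell$ as the unit of length, and call the closed unit squares \emph{faces}. Throughout, $\kappa=100$. Given a length $d$ in lattice units, $t_d$ is the first time at which $\diam A_t\ge d$.

\begin{defn}\label{sim}
A simulation of mesh $\ell$ with parameters $(s,F,D,d,p)$ assigns to each pattern $G$ an admissible medium $a_G$. It also assigns to each vertex $x$ an event $E_x$ of probability at least $1-p$ and a site $x^*\in B(x,1/10)$, both determined by the clocks in $B(x,\kappa)$.

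Consider an aggregate with any seed, in any medium. Call $x$ good if $E_x$ occurs and the medium agrees with $a_G$ in $B(x,\kappa)$. Write
$$w_I(x)=\int_Iu_t(x^*)\,dt,\qquad w_t(x)=w_{[t,\infty)}(x).$$
The following must hold for all times $t$, intervals $I$ and lineages $\gamma$ that begin at or after $t_d$.
\begin{itemize}
\item[(F1)] If $A_t$ meets a face with good corners, then $w_t(x)\le F$ for one of these corners.
\item[(F2)] If $x\to y$ is an arc with good ends, then $w_I(y)\le D(w_I(x)+F)$.
\item[(S)] Suppose that all vertices within distance $\kappa$ of $\gamma$ are good, and that the cost of $\gamma$ at radius $\kappa$ is less than $s$. Then $\gamma$ has a shadow: a directed path of $G$ which stays within distance $\kappa$ of $\gamma$, starts within distance $\kappa$ of its first site and ends within distance $\kappa$ of its last site.
\end{itemize}
\end{defn}

The bound $w_t(x)\le F$ says that, after an exposure at most $F$, the site $x^*$ is occupied or screened for ever. We never need to know which of the two occurs.

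We take $D\ge1$. If $A_t$ meets a face whose corners all lead to $y$ in at most $L$ steps through good vertices, then
\begin{equation}\label{reach}
w_t(y)\le(2D)^LF.
\end{equation}
We shall combine this with the following observation. Let $Y$ be a finite set of vertices, with weights $\lambda(y')$. Suppose that for each $t\in I$ some $y'\in Y$ satisfies $u_t(y^*)\le\lambda(y')u_t(y'^*)$ and $w_t(y')\le f$. Integrating each $u_t(y'^*)$ from the first time at which $y'$ is used, we get
\begin{equation}\label{sweep}
w_I(y)\le f\sum_{y'\in Y}\lambda(y').
\end{equation}

\begin{prop}\label{main}
There are arbitrarily small $\beta>0$ for which one can find $b$, $D$ and simulations of meshes $\ell_0<\ell_1<\cdots$ with parameters $(s_j,F_j,D,d_j,p_j)$, where
$$s_j=\ell_j^{2-\beta},\qquad F_j=\ell_j^{2-2\beta},\qquad p_j=(\ln\ell_j)^{-10},$$
$$(\ln\ell_j)^3\le\ell_{j+1}/\ell_j\le(\ln\ell_j)^4,\qquad d_j\le10\ell_j\le d_{j+1}\le(\ln\ell_j)^{1/10}\ell_j .$$
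All their media take values in one finite set. The medium of a drained pattern at level $j+1$ is also the medium of a drained pattern at level $j$.
\end{prop}

The proof is postponed to section \ref{secP}. Note that $\ln\ell_j\ge j$. In the next two proofs, lengths are in lattice units.

\subsection{Proof of Theorem I}

Let $k_0$ be a large integer and let $L_j=k_0j^2\ell_j$ for $j\ge1$. In a square of side $L_j$, the \emph{ring} is the set of points within distance $100\kappa\ell_j$ of the boundary. Fill the ring with the level $j$ medium of the pattern without arcs. Tile the plane with copies of this square, and translate the tiling uniformly at random, independently for each $j$.

An edge lies in a ring of level $j$ with probability at most $C/(k_0j^2)$. We give it the conductance of the highest ring that contains it, or the conductance $1$ if there is none. This medium is stationary, and $\P(a(e)\neq1)\le\eps/4$ if $k_0$ is large.

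Since $\sum L_{j-1}/L_j<\infty$, almost surely the origin is at distance more than $2L_{j-1}$ from the rings of level $j$ for all large $j$. Therefore, for all large $j$, the origin is surrounded by a ring of level $j$ that has not been overwritten. Since $\sum j^2p_j<\infty$, the events $E_x$ of this ring all occur, again for all large $j$.

When the aggregate leaves the square of this ring, it contains a lineage that crosses the middle third of the ring and stays in it. This lineage begins after $t_{d_j}$, and it has no shadow because the pattern has no arcs. By (S) its cost is at least $s_j$. By (\ref{log}), the exit time is at least $cs_j/\ln L_j$. Since $L_{j+1}=\ell_j^{1+o(1)}$, we obtain
$$\limsup_n\frac{\ln R_n}{\ln n}\le\frac1{2-\beta}.$$
This holds for almost every ergodic component of the law of the medium. By Markov's inequality, we can choose such a component with $\P(a(e)\ne1)\le\eps$ for both directions of edges. It remains to take $\beta$ small. \qed

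\subsection{Proof of Theorem II}

Let $a_J$ be the level $J$ medium of the pattern with all arcs. Let $\Omega$ be the set of media in which every finite patch occurs, up to translation, in infinitely many $a_J$. This set is nonempty, compact and translation invariant, so it carries an ergodic invariant probability measure. We prove the bound for every medium of $\Omega$.

Fix $j$ and put $d=d_{j+1}$. In an arbitrarily large ball, the medium is a translate of the level $j$ medium of a drained pattern. There are at most $C(\ln\ell_j)^{1/5}$ vertices in $B(0,20d)$. By the Borel--Cantelli lemma they are all good, for all large $j$.

Apply (F1) at time $t_{d_j}$ to a face containing the origin. From the resulting corner, follow a self-avoiding directed path up to its first vertex $y$ outside $B(0,10d)$. By (F2),
$$w_{t_{d_j}}(y)\le\exp\big(C(\ln\ell_j)^{1/5}\big)F_j=\ell_j^{2-2\beta+o(1)} .$$
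On the other hand, $u_t(y^*)\ge c$ for $t<t_d$. Indeed, take a cutoff $f$ as in (\ref{cut}), equal to $1$ on $B(0,2d)$ and supported in $B(0,3d)$. Caccioppoli's inequality gives $1=|\cE(f,u_t)|\le C\max_{B(0,4d)}u_t$. The maximum is attained at the boundary, where lemma \ref{har} compares it with $u_t(y^*)$.

Therefore $t_{d_{j+1}}-t_{d_j}\le\ell_j^{2-2\beta+o(1)}$. Summing over $j$, the diameter exceeds $\ell_j$ by time $\ell_j^{2-2\beta+o(1)}$. Since $\ell_{j+1}=\ell_j^{1+o(1)}$, we get $\liminf\ln R_n/\ln n\ge1/(2-2\beta)$. \qed

\section{The first simulation and the correction of errors}\label{secB}

\subsection{Construction of the links}

\begin{lem}\label{base}
For large $b$, there is a simulation of mesh $2b$ with parameters $(cb^2,Cb^{3/2},C,20b,1/b)$, whose media take finitely many values.
\end{lem}

\begin{proof}
The edges of a link are \emph{strong}, \emph{plain} or \emph{weak}, with conductances $e^b$, $1$ and $1/b$. An open half-edge carries the straight path. Its first and last edges are plain and the others are strong.

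Orient a closed half-edge from its midpoint to its vertex. Its link has a straight \emph{stem} of ten edges at each node. The edge at the node is plain and the others are strong. The first stem is joined to the second by three paths, disjoint except for their ends.
\begin{itemize}
\item Two \emph{outer} paths, of length at most $3b$, lie on either side of the half-edge. They begin with a weak edge.
\item The \emph{middle} path winds between them and has length at least $b^2/100$. It begins with a plain edge.
\end{itemize}
All three paths end with a plain edge, and their other edges are strong. Finally, we multiply the conductances of each link by a bounded factor to make its effective conductance $1$. The \emph{rim} of a link is the link without the interior of its middle path, if it has one.

Take for $x^*$ the site of $x$. The event $E_x$ requires the following in $B(x,\kappa)$. The clocks outside the links exceed $e^{-b/2}$, and those of weak edges are at most $\sqrt b$. The clocks of each rim have sum at most $b^{3/2}$. On the strong part of each outer or middle path, their average is at least $1/2$. This event has probability at least $1-1/b$.

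We use a one-dimensional estimate. Let $z_0,\dots,z_k$ be a path, and let $u\ge0$ be harmonic at $z_1,\dots,z_{k-1}$. Let $c_i$ be the total conductance of the edges at $z_i$ that are not on the path. The currents $J_i=a(z_i,z_{i+1})(u(z_{i+1})-u(z_i))$ satisfy $J_i\le J_{i-1}+c_iu(z_i)$. Suppose that $\sum_{0<i<k}c_i$ and the resistance from $z_1$ to $z_k$ are bounded. Then Gronwall's lemma gives
\begin{equation}\label{ladder}
u(z_k)\le C\big(u(z_1)+\max(J_0,0)\big).
\end{equation}

Let $v,v'$ be the nodes of a link, with $v'$ the vertex if the half-edge is closed. While the link is vacant, (\ref{ladder}) along the trunk, with $z_1=v$, gives $u_t(v')\le Cu_t(v)$. If $A_t$ meets the link and $t\ge t_d$, it meets the rim, by planarity. If moreover $v'\notin A_t$, choose a path from $A_t$ to $v'$, vacant except for its first site, as follows.
\begin{itemize}
\item In an open link, or if the second stem is met, start from the last occupied site.
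\item Otherwise, if an outer path is met, start from its last occupied site and follow it.
\item Otherwise, start from the last occupied site of the first stem and use the middle path. It is vacant, since it is enclosed by the outer paths.
\end{itemize}
By (\ref{ladder}), the flux through the first edge is at least $cu_t(v')$, or $cu_t(v')/b$ if this edge is weak. This edge is in the rim, and its total flux is at most its clock. So the integral of $u_t(v')$ after the link is met is at most $Cb^{3/2}$.

Applying this to two consecutive links proves (F2). It also proves (F1), because an aggregate of diameter at least $10$ that meets a face meets one of its eight links.

A lineage that uses an edge outside the links has cost at least $e^{b/2}$. Suppose that a lineage runs backwards along the strong part of a middle or outer path. The flux into its tip is at most the flux that enters the vacant strong part ahead of it. This is at most $C\max u_t$ for a middle path and $Cb^{-1}\max u_t$ for an outer path. In both cases the cost is at least $cb^2$. So a cheaper lineage stays in the links and never crosses a closed half-edge from the vertex to the midpoint. The vertices that it visits form a shadow. If it visits none, a single vertex is a shadow.
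\end{proof}

\subsection{Correction of errors}

All further simulations are obtained by \emph{refinement}. A \emph{coarse} pattern $G$ is replaced by a pattern $G'$ on a \emph{fine} lattice, and $a_G$ is the medium that the previous simulation assigns to $G'$. In each refinement, every fine vertex will lead to a coarse vertex, and every coarse arc will give a fine directed path. Hence drained patterns remain drained.

\begin{lem}\label{repair}
Let $L_0=10^6$. A simulation of mesh $\ell$ with parameters $(s,F,D,d,p)$, where $d\le10\ell$, can be refined into one of mesh $L_0\ell$ with parameters $(s,C(D)F,C(D),10L_0\ell,Cp^2)$.
\end{lem}

\begin{proof}
Use fine units. Let $S$ be the union of the strips of half-width $100\kappa$ around the coarse grid lines. Outside $S$ put the drains to $S$. Inside $S$ put all arcs, with one exception. Along a closed half-edge, at distances between $L_0/8$ and $3L_0/8$ from its vertex, omit the longitudinal arcs that point away from the vertex.

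Let $E_x$ be the event that, within distance $10L_0$ of $x$, the fine events do not fail at two vertices more than $2\kappa$ apart. By independence, $E_x$ fails with probability at most $Cp^2$. Near a good coarse vertex, the bad fine vertices thus lie in one square of side $2\kappa$. Let $x^*$ be the marked site of a fine vertex within $20\kappa$ of $x$ and at least $5\kappa$ from the bad vertices.

Directed paths in $S$ can go around a bad square, which gives (F2). An aggregate of diameter at least $10L_0$ that meets a coarse face crosses the outer half of the strips around it. There it meets a fine face away from the bad square, and (\ref{reach}) gives (F1).

For (S), remove successively from the lineage the part between its first and last visits to the $2\kappa$-neighbourhood of each bad square. The remaining pieces have shadows. Together these form a directed path with jumps of length at most $20\kappa$, at most one at each bad square. Distinct bad squares are at least $L_0$ apart, and after a jump out of $S$ the drains return the path to $S$ nearby. Such a path cannot cross a one-way part of a strip backwards. The coarse vertices that it approaches form a shadow.
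\end{proof}

\section{Landscapes}\label{secL}

In this section we refine by a large ratio $N$, so that the aggregate can leave the directed paths only by advancing a flat front. Fix $\alpha\le1/100$ with $1/\alpha$ an integer. Constants may depend on $\alpha$, and $o(1)$ refers to $N\to\infty$. We assume that the fine simulation has mesh $\ell\ge10^6b$ and that
\begin{equation}\label{hyp}
d=10\ell,\qquad D\le N,\qquad s\ge N^{C_*}F,
\end{equation}
where $C_*=C_*(\alpha)$ is large enough. All fine vertices in the regions considered are assumed to be good, and all times are at least $t_d$.

Put $h=10^6$, $m=1000h/\alpha$ and $\theta=1/(2m)$. We choose successively small constants $\eta\ll\theta$, $\delta\ll\eta$ and $\zeta\ll\delta$, which depend only on $\alpha$.

\subsection{Construction of the pattern}

In coarse units, let $H(x)=\sin^2(\pi x_1)\sin^2(\pi x_2)$. Near a half-edge, let $\sigma\in[0,1/2]$ be the coordinate along it, measured from its vertex, and let $\tau$ be the transverse coordinate. Let $\psi$ be smooth, equal to $0$ on $[0,1/5]$ and to $1$ on $[2/5,1/2]$, with $\psi'>0$ in between. Let $\chi\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
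$$X=-\nabla H-\sum_{\text{closed half-edges}}\psi'(\sigma)\,\chi(\tau/\eta)\,\nabla\sigma .$$
Then $X\cdot\nabla H\le-|\nabla H|^2$. The zero set $Z$ of $X$ consists of the centres of the faces and of the grid lines, without the parts $1/5<\sigma<2/5$ of the closed half-edges. The components of the $\delta$-neighbourhood of $Z$ are called \emph{lakes}.

Now pass to fine units. The \emph{landscape} of $G$ has three kinds of arcs.
\begin{enumerate}
\item All arcs inside the lakes.
\item The \emph{steep} arcs $z\to z+e$, where $z$ is at distance at least $\delta N/4$ from $Z$ and $e\cdot X(z)\ge|X(z)|/2$.
\item All arcs whose two ends are within distance $2$ of a \emph{stick}.
\end{enumerate}

The sticks are defined as follows. Take $q\in m\Z^2$ at distance at least $\delta N/4$ from $Z$, and let $\nu$ be the direction of $X(q)$. For each integer $|k|\le m/h$, place a segment of length $4m$, perpendicular to $\nu$ and centred at $q+\lambda\nu$ for some $\lambda\in[kh,(k+1)h]$. We choose the values $\lambda$ one after another, so that distinct sticks are at least $100$ apart. This is possible because nearby sticks are parallel up to $o(1)$. At most $2000$ of them constrain a given choice, and each excludes an interval of length at most $201$.

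Call a ball \emph{$\nu$-passable} if $z$ leads to $z'$ in at most $10|z'-z|$ steps whenever $z,z'$ are vertices of the ball with $|z'-z|\le m/10$ and $(z'-z)\cdot\nu\ge4h$. A ball well inside a lake is passable in every direction.

\begin{lem}\label{moves}
Let $x$ be at distance at least $\delta N/2$ from $Z$, and let $\nu$ be the direction of $X(x)$.

(a) The ball $B(x,100\zeta N/\alpha)$ is $\nu$-passable.

(b) A directed path in $B(x,20\kappa m)$ that avoids the lakes has a displacement $v$ with $v\cdot\nu\ge|v|/m-10$.
\end{lem}

\begin{proof}
(a) If $\zeta$ is small, the direction of $X$ varies by less than $h/m$ in the ball. Consecutive sticks of the point $q$ nearest to $z$ are at most $2h$ apart, so one of them passes between $z$ and $z'$. Let $e$ be the lattice direction closest to $\nu$. Follow $e$ from $z$ to the stick, move along the stick, and follow $e$ again to $z'$.

(b) Replace the part between the first and last visits to each stick by a jump. Suppose that $k$ jumps and $j$ steep arcs remain. Then $j\ge90(k-1)$. Therefore $v\cdot\nu\ge j/3-5k\ge j/4-5$ and $|v|\le j+5mk\le mj/4+5m$.
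\end{proof}

A \emph{route} is a polygonal line which ends at a coarse vertex and has a bounded number of sides, at least two. The sides have length $\zeta N$, except the last, which may be shorter. Each point of a route must be the centre of a ball of radius $100\zeta N/\alpha$ of one of two kinds. Either the ball lies in a lake, or it is $\nu$-passable for some $\nu$ within an angle $1/100$ of the current side and of the adjacent ones.

\begin{lem}\label{routes}
Every point of a coarse face has a route to one of its corners. If $x\to y$ is a coarse arc, every point within $\zeta N$ of the segment $xy$ has a route to $y$. These routes stay within $\delta N$ of the face or of the segment.
\end{lem}

\begin{proof}
We move freely within distance $0.8\,\delta N$ of $Z$, follow the flow of $X$ elsewhere, and finally replace the curve by its chords.

Closed faces are invariant under the flow. Since $X\cdot\nabla H\le-|\nabla H|^2$, every flow line other than the centre accumulates on the boundary of the face, and hence on a point of $Z$ in this boundary. For starting points away from the centre, it comes close to such a point after a bounded length, by compactness. From there we follow the half-edge to its vertex.

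Near an arc $x\to y$, the half-edge at $x$ lies in a lake. Near the other half-edge, the flow decreases both $\sigma$ and $|\tau|$.
\end{proof}

In particular, every fine vertex leads to a coarse vertex, and coarse arcs give directed paths.

\subsection{The cost of leaving the directed paths}

Iterating (F2) loses a factor exponential in the distance. In a passable ball the loss is only polynomial.

\begin{lem}\label{cone}
Let $z$ be a vertex and let $B(z,20\rho/\alpha)$ be $\nu$-passable, with $\rho\le N$. For every vertex $y\in\Gamma(z,\nu)$ with $C\le|y-z|\le\rho$, we have $w_I(y)\le N^C(w_I(z)+F)$.
\end{lem}

\begin{proof}
Let $o=y-5h\nu$ and consider the triangles
$$W_\lambda=\{x:\ \tfrac\alpha2|x-o|\le(o-x)\cdot\nu\le\lambda\},\qquad\lambda\le\lambda_0=2(o-z)\cdot\nu .$$
The vertex $z$ is well inside $W_{\lambda_0}$. Let $y_0$ be a vertex nearest to $o-m\nu$. Let $t_1$ be the first time, from the beginning of $I$ onwards, at which the aggregate meets $W_{10m}$. The vertices near $W_{10m}$ lead to $y$ in a bounded number of steps, so $w_{t_1}(y)\le N^CF$. Since $y_0$ also leads to $y$ in a bounded number of steps, it suffices to bound the integral of $u_t(y_0^*)$ over the part of $I$ before $t_1$.

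While $W_{\lambda_0}$ is vacant, a Harnack chain gives $u_t(y_0^*)\le N^Cu_t(z^*)$. Afterwards, let $\lambda$ be the least number such that $A_t$ meets $W_\lambda$, and let $x$ be a common point. Let $y'$ be a vertex nearest to the point at distance $m/20$ from $x$ in the direction of $o-\lambda\nu/2$.

We have $(y'-x)\cdot\nu\ge9h$, so (\ref{reach}) gives $w_t(y')\le N^CF$. By convexity, $y'$ is at distance at least $h$ from the boundary of $W_\lambda$, whose interior is vacant. Hence $u_t(y_0^*)\le N^Cu_t(y'^*)$. We conclude by (\ref{sweep}).
\end{proof}

Let $V=\{H\le100\eta^2\}$. Away from the coarse vertices, $V$ consists of strips of width $O(\eta N)$ along the coarse edges.

\begin{lem}\label{slow}
Let $\gamma$ be a lineage whose cost at radius $N$ is less than $N^{2-3\alpha}s$. After its first visit to the coarse grid, $\gamma$ stays in $V$, and it never crosses the strip of a closed half-edge from $\sigma=1/10$ to $\sigma=2/5$. Hence it has a shadow in $G$. All this remains true if the landscape is modified within distance $2\delta N$ of $Z$.
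\end{lem}

\begin{proof}
Cut $\gamma$ into pieces, each ending when it first reaches distance $10\kappa m$ from its start. Consider a piece that starts at distance at least $3\delta N$ from $Z$. Let $I$ be its time interval and let $\nu$ be the direction of $X$ at its start.

If its cost at radius $\kappa$ is less than $s$, then (S) and lemma \ref{moves}(b) show that its displacement satisfies $v\cdot\nu\ge\theta|v|$. We call such a piece \emph{downhill}.

Otherwise, let $z$ be the corner given by (F1) at the start of the piece. Let $\mu_t$ be the sum of $u_t(y^*)$ over the vertices $y\in\Gamma(z,\nu)$ with $C\le|y-z|\le2\zeta N$. By lemma \ref{cone} and (\ref{hyp}), $\int_I\mu_t\,dt\le N^CF\le s/2$. Lemma \ref{sec}(c) now gives
$$s\le\frac s2+CN^{-1+2\alpha}\int_I\max_{B(z,N/2)}u_t\,dt.$$
Costs are additive, so there are at most $CN^{1-\alpha}$ such pieces.

Return to coarse units. We have shown that, outside the $3\delta$-neighbourhood of $Z$, all pieces are downhill except for a total length $o(1)$. In the region $\{50\eta^2\le H\le1/2\}$ we have $X=-\nabla H$, so $H$ decreases along downhill pieces. Therefore $\gamma$ stays in $V$ once it has met the grid.

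Suppose that $\gamma$ then crosses the strip of a closed half-edge from $\sigma=1/10$ to $\sigma=2/5$. For $1/10\le\sigma\le1/5$, the field $X$ points towards the half-edge, up to an angle $O(\eta)$. So downhill pieces decrease $|\tau|$ at rate at least $\theta/2$. Since $|\tau|\le C\eta\ll\theta$, the lineage comes within $3\delta$ of the half-edge before it reaches $\sigma=1/5$.

For $|\tau|\le\eta$ we have $X=-\nabla(H+\psi(\sigma))$. Moreover $H+\psi(\sigma)\le C\delta^2$ within distance $3\delta$ of the part $\sigma\le1/5$ of the half-edge. Hence $H+\psi(\sigma)$ remains below $C\delta^2+o(1)$ for the rest of the crossing. This keeps $|\tau|<\eta$ and $\sigma<3/10$, a contradiction.

Thus the coarse vertices that $\gamma$ approaches after meeting the grid form a directed path. Before meeting the grid, $\gamma$ stays in one face. Finally, the proof used no arc within distance $2\delta$ of $Z$.
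\end{proof}

\section{Wires}\label{secW}

We now build a refinement in which the aggregate follows the arcs as a needle. Start from a fine simulation of mesh $\ell\ge10^6b$ with $d=10\ell$. Let $r$ be an integer, large in terms of $D$, and assume that
\begin{equation}\label{hyp2}
s\ge e^{r^2}F .
\end{equation}
Let $M=16\lceil C_1\ln r\rceil$, where $C_1$ is a large absolute constant. We use an intermediate lattice of mesh $r$ and a coarse lattice of mesh $Mr$, in fine units.

\subsection{Construction of the pattern}

Along each closed coarse half-edge, use the coordinates $(\sigma,\tau)$ in intermediate units. Its \emph{comb} is the union of the base $\{\sigma=M/8,\ |\tau|\le M/16\}$ and of the teeth
$$\{M/8\le\sigma\le3M/8,\ \tau=k\},\qquad k=\pm1,\dots,\pm M/16 .$$
The comb meets the coarse grid only at its \emph{foot} $(M/8,0)$. The \emph{valve} of the half-edge is a fine edge at $(M/4+1/2,0)$. Let $S$ be the union of the coarse grid and of the combs.

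On the intermediate lattice, take both arcs on each edge of $S$, and the drains to $S$. Form the landscape of this pattern with $N=r$ and $\alpha=1/100$. The constant $\delta$ is then absolute.

Finally, replace the arcs issuing from the fine vertices within distance $2\delta r$ of $S$. A vertex outside $S$ gets only the drains to $S$. A vertex of $S$ gets only the arcs along $S$, and each valve can be crossed only towards the vertex of its half-edge. In the resulting pattern every vertex leads to $S$, and no arc leaves $S$.

For a coarse vertex $x$, we keep the marked site of the fine vertex at the same place. The event $E_x$ is the intersection of the fine events within distance $10Mr$.

\begin{lem}\label{wire}
This is a simulation with parameters $(r^{1.97}s,\ r^{C_2}F,\ r^{C_2},\ 10Mr\ell,\ CM^2r^2p)$, where $C_2$ is an absolute constant.
\end{lem}

\begin{proof}
Use fine units. Let $y$ be a fine vertex of the coarse grid and let $100\le\rho\le\delta r$. Suppose that $S\cap B(y,4\rho)$ is a straight line without a valve. We claim that, for $x$ on this line with $|x-y|\le\rho/2$,
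\begin{equation}\label{line}
w_I(y)\le C\,w_I(x)+C(D)\rho^CF,
\end{equation}
where $C$ is absolute.

While the $\ell^1$ ball of radius $\rho$ around $y$ is vacant, lemma \ref{har} compares $u_t(y^*)$ with $u_t(x^*)$. Afterwards, consider the largest vacant open $\ell^1$ ball around $y$, and an occupied site on its boundary. Using the drains and the line, the corners of a face containing this site lead in ten steps to vertices at depth at least $5$ in the ball. One of these vertices $y'$ has $w_t(y')\le C(D)F$. A Harnack chain gives $u_t(y^*)\le\rho^Cu_t(y'^*)$, and we apply (\ref{sweep}). Once the radius is less than $50$, we apply (\ref{reach}) to $y$ itself. This proves (\ref{line}).

A half-edge can be followed to its vertex, or away from it if it is open, with $C(\ln r+M)$ applications of (\ref{line}). A bounded number of applications of (F2) are needed at the vertex, the foot and the valve. The total loss is at most $r^{C_2}$, which proves (F2). An aggregate of diameter at least $10Mr$ that meets a coarse face meets its boundary, so (F1) follows in the same way.

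Now let $\gamma$ have cost less than $r^{1.97}s$ at the coarse radius $\kappa$. By lemma \ref{slow}, once $\gamma$ has met the coarse grid, it can cross only the strips of the intermediate edges of $S$. The teeth are dead ends. So it suffices to show that $\gamma$ does not cross backwards the strip that contains a valve, from $\sigma=M/4+1/10$ to $\sigma=M/4+9/10$.

Suppose that a piece $\gamma'$ does so, during a time interval $I$. By lemma \ref{moves}(b), as in the proof of lemma \ref{slow}, a directed path that follows $\gamma'$ enters the modified region well before the valve. It is then drained to $S$ and stopped by the valve. So $\gamma'$ has no fine shadow, and its cost at the fine radius $\kappa$ is at least $s$.

The vertices near the start of $\gamma'$ lead to all vertices of the comb in at most $2Mr$ steps. Let $\mu_t$ be the sum of $u_t(y^*)$ over the comb. By (\ref{reach}) and (\ref{hyp2}), $\int_I\mu_t\,dt\le s/2$. Apply lemma \ref{sec}(b) around the valve, in intermediate units, with $R=M/20$. It shows that the coarse cost of $\gamma'$ is at least $ce^{cM}s$. This exceeds $r^2s$ if $C_1$ is large, a contradiction.
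\end{proof}

\subsection{The speed of a needle}

The bound $r^{C_2}F$ holds for every shape of the aggregate. There is a much better bound in a region that the aggregate has entered at low cost.

\begin{lem}\label{run}
Fix $L\ge10$, let $r$ be large, and use coarse units. Let $y$ be a coarse vertex such that all vertices in $B(y,20L)$ are good. Let $t_0\le t_1\le t_2$, with $\diam A_{t_0}\ge10$. Assume that
\begin{itemize}
\item[(i)] $B(y,10L)$ is vacant at time $t_0$, and $\int_{t_0}^{t_2}\max_{B(y,11L)}u_t\,dt<s$;
\item[(ii)] $A_{t_1}$ meets a face whose corners all lead to $y$ in at most $L$ steps;
\item[(iii)] $B(y,2)$ is vacant before time $t_2$.
\end{itemize}
Then $w_{[t_1,t_2]}(y)\le r^{7/4}F$. Here $s$ and $F$ are the parameters of the fine simulation.
\end{lem}

\begin{proof}
Take a site of $A_{t_2}\cap B(y,8L)$, and its lineage from the last entrance into $B(y,10L)$. By (i), this lineage has a fine shadow. The shadow crosses the coarse grid, so it ends in $S$. Thus, in $B(y,8L)$, the aggregate lies within $\kappa$ fine units of $S$. From now on we use fine units.

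For a fine vertex $z$ of the coarse grid, let $\phi(z)$ be the length of a shortest path from $z$ to $y$ in this grid, where closed half-edges may be followed only towards their vertex. Fix $t\in[t_1,t_2)$. Among the vertices of the grid within $3\kappa$ of $A_t$, let $z$ minimize $\phi$. By (ii), $\phi(z)\le(L+1)Mr$. Let $z=z_0,z_1,\dots$ be a corresponding path. We claim that, for $k\ge C$,
\begin{equation}\label{john}
B\big(z_k,\,c\min(k,Mr)\big)\ \text{ is vacant.}
\end{equation}

Let $z'\in S$ be within $\kappa$ of $A_t$, with $\rho=|z'-z_k|<Mr/20$. It suffices to show that $\rho\ge k/2$.

Suppose first that $z'$ is on the grid. If $z'$ and $z_k$ are on the same half-edge, or on half-edges with the same vertex, then $\phi(z')\le\phi(z_k)+2\rho$. The same holds on the two halves of an edge, with one possible exception: the half of $z'$ is closed and the path is moving away from it. In that case the path cannot have come from this half, so $z$ lies between $z'$ and $z_k$ and $\rho\ge k$. In the other cases, $\phi(z')\ge\phi(z)=\phi(z_k)+k$ gives $\rho\ge k/2$.

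Suppose next that $z'$ is on a comb. Then $z_k$ is on the half-edge of this comb. Since the aggregate is connected, it comes within $3\kappa$ of the foot. By the minimality of $\phi(z)$, the vertex $z_k$ is at least $k$ steps beyond the foot, so $\rho\ge k$. This proves (\ref{john}).

Let $y'=z_{k_0}$, where $k_0$ is a large constant. By (\ref{reach}), $w_t(y')\le C(D)F$. Let $q(z)$ be the distance from $z$ to the nearest coarse vertex or foot, truncated to the interval $[k_0,r]$. We compare $u_t(y'^*)$ with $u_t(y^*)$ in three ranges of scales, joined by Harnack chains in the balls (\ref{john}).
\begin{itemize}
\item Up to distance $q(z)/2$ from $z$, the aggregate is close to a half-line. Lemma \ref{sec}(a) with half-angle $170^\circ$ gives a factor $Cq(z)^{0.6}$.
\item Between the distances $Cq(z)$ and $r/2$, the path follows one arm of a cross and the aggregate is close to the other three. The half-angle $85^\circ$ gives a factor $C(r/q(z))^{1.1}$.
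\item The rest of the path is covered by $O(\ln M)$ balls, which gives a factor $M^C$.
\end{itemize}
By (\ref{sweep}), summing over all possible $z$ and the bounded number of choices of $y'$,
$$w_{[t_1,t_2]}(y)\le C(D)F\,M^Cr^{1.1}\sum_zq(z)^{-1/2}\le C(D,L)M^Cr^{1.6}F\le r^{7/4}F.\qedhere$$
\end{proof}

\section{Proof of proposition \ref{main}}\label{secP}

One step of the renormalization consists of a correction of errors, a refinement by wires and a landscape. The purpose of the landscape is to make lemma \ref{run} apply to almost all moves of the aggregate.

\subsection{Choice of the constants}

Let $L=10^5h$. For the simulation of lemma \ref{wire}, the right side of (\ref{reach}) is at most $r^{C_3}F$, where $C_3\ge C_2$ is absolute. Take any integer $K\ge\max(100,5C_3)$ and put
$$\alpha=\frac1{100K},\qquad\beta=\frac1{10(K+1)} .$$
The constant $D$ will depend only on $\alpha$, and $b$ is chosen last. Lemma \ref{base} provides level $0$ when $b$ is large.

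Suppose that level $j$ is constructed. Put
$$r=\big\lceil(\ln\ell_j)^{3/K}\big\rceil,\qquad N=r^K .$$
These numbers are large with $b$, uniformly in $j$. Apply lemma \ref{repair}, and let $s=s_j$ and $F=C(D)F_j$ be the resulting parameters. The ratio $s/F\ge c\ell_j^\beta$ exceeds $e^{r^2}$ and any fixed power of $N$. So we can apply lemma \ref{wire}, and its output satisfies (\ref{hyp}).

We take this output as the fine simulation, and refine it by the landscape with parameters $N$ and $\alpha$. This defines level $j+1$, with
$$\ell_{j+1}=L_0MrN\ell_j,\qquad d_{j+1}=10L_0Mr\ell_j .$$
The marked sites are inherited. The event $E_x$ requires the fine events within distance $10N$, and the bound on the clocks in lemma \ref{crude} with $R=4N$. It fails with probability at most
$$C(\ell_{j+1}/\ell_j)^2p_j^2+C/\ell_j\le p_{j+1}.$$

By lemma \ref{slow}, (S) holds with the parameter
$$N^{2-3\alpha}r^{1.97}s_j=r^{2K+1.94}s_j .$$
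This is at least $s_{j+1}$, because $(\ell_{j+1}/\ell_j)^{2-\beta}=r^{2K+1.9+o(1)}$. It remains to prove (F1) and (F2).

\subsection{The cost of following a route}

\begin{lem}\label{fast}
Let $t\ge t_{d_{j+1}}$ and $z\in A_t$. Suppose that one of the routes of lemma \ref{routes} goes from $z$ to a good coarse vertex $y$. Then $w_t(y)\le CN^{2+2\alpha}r^{7/4}F$.
\end{lem}

\begin{proof}
Use fine units. Let $o_i$ be the point of the route at arc length $\lambda_i$, where
$$\lambda_0=1000h,\qquad\lambda_{i+1}=\lambda_i+\min(\lambda_i,\zeta N)/100 .$$
The last increment is shortened so that the last point is $y$. Let $B_i$ be the closed ball with centre $o_i$ and radius $\rho_i=0.9\min(\lambda_i,\zeta N)$. \emph{Phase $i$} is the interval of times after $t$ at which the aggregate meets $B_i$ but no later ball.

The balls of growing radius cover a truncated sector with apex $z$ and half-angle $62^\circ$. There is a bounded number of other balls. By lemmas \ref{sec}(a) and \ref{har}, in each phase $i$ except the last,
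\begin{equation}\label{far}
u(y^*)\le C(N/\rho_i)^{3/2}u(o_i).
\end{equation}
The same holds with $i=0$ while all the balls are vacant. By (\ref{reach}), applied to a vertex nearest to $o_0$, that initial period contributes at most $CN^{3/2}r^{C_3}F$ to $w_t(y)$.

In phase $i$, let $\varrho$ be the distance from $o_i$ to the aggregate. Except in the last phase, $\varrho\ge0.98\rho_i$. We stop the last phase when $\varrho<1000h$, since (\ref{reach}) then bounds the rest of the integral by $r^{C_3}F$. Cut each phase into \emph{steps}, during which the integer part of $\varrho$ is constant.

At the start of a step, let $x$ be an occupied site nearest to $o_i$, and let $\nu'$ be the direction from $x$ to $o_i$. Let $\nu$ be a passable direction within an angle $1/100$ of $o_{i+1}-o_i$. Since $x\in B_i\setminus B_{i+1}$, we have $\nu\cdot\nu'\ge-1/50$. The last ball lies in a lake, and there we take $\nu=\nu'$.

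Let $y'$ be a vertex nearest to $x+20h(\nu+\nu')/|\nu+\nu'|$. The corners of a face containing $x$ lead to $y'$ in at most $L$ steps, and $|y'-o_i|\le\varrho-10h$. Apply lemma \ref{sec}(a) with half-angle $\pi/2-\alpha$ in the vacant ball around $o_i$. Together with (\ref{far}), this gives, throughout the step,
\begin{equation}\label{step}
u(y^*)\le C(N/\rho_i)^{3/2}\rho_i^{1+2\alpha}\,u(y'^*).
\end{equation}
By (\ref{reach}), the integral of $u(y'^*)$ over the step is at most $r^{C_3}F$.

Call a step \emph{regular} if $\rho_i\ge\sqrt N$ and $\varrho$ has decreased by at least $20L$ since the start $t_0$ of its phase. We check that lemma \ref{run} applies to $y'$ during such a step. Conditions (ii) and (iii) have been seen, and $B(y',10L)$ is vacant at time $t_0$.

It remains to bound the integral in (i). Let $R=\sqrt N/200$. Apply (F1) at $z$, and then lemma \ref{cone} a bounded number of times along the route. Every vertex of $B(y',R)$ lies in the cone of $z$, in the cone of the point at arc length $\zeta N$ before $o_i$, or in a lake with that point. So $w_t\le N^CF$ at all these vertices. By lemmas \ref{sec}(b) and \ref{crude},
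$$\int_t^\infty\max_{B(y',11L)}u_{t'}\,dt'\le N^CF+Ce^{-c\sqrt N}\ell_{j+1}^6<s,$$
since $N\ge(\ln\ell_j)^3$. Thus the integral of $u(y'^*)$ over a regular step is at most $r^{7/4}F$.

Phase $i$ has at most $\rho_i$ steps. By (\ref{step}), the regular steps contribute at most
$$Cr^{7/4}F\sum_i(N/\rho_i)^{3/2}\rho_i^{2+2\alpha}\le CN^{2+2\alpha}r^{7/4}F .$$
The phases with $\rho_i<\sqrt N$ contribute at most $CN^{7/4+\alpha}r^{C_3}F$. Each other phase has a bounded number of irregular steps, and all these contribute at most $CN^{3/2}r^{C_3}F$. Since $r^{C_3}\le N^{1/5}$, the lemma follows.
\end{proof}

The bound of lemma \ref{fast} is at most $C(\alpha,D)\,r^{2K+1.77}F_j$. This is less than $F_{j+1}$, because $(\ell_{j+1}/\ell_j)^{2-2\beta}\ge r^{2K+1.8}$. With lemma \ref{routes}, this proves (F1).

Finally, let $x\to y$ be a coarse arc with good ends. While the $\zeta N$-neighbourhood of the segment $xy$ is vacant, lemma \ref{har} gives $u_t(y^*)\le C(\alpha)u_t(x^*)$. Once this neighbourhood is met, the remaining integral of $u_t(y^*)$ is at most $F_{j+1}$, by lemmas \ref{routes} and \ref{fast}. So (F2) holds if $D$ is the larger of $C(\alpha)$ and of the constant of lemma \ref{base}. This choice does not depend on $j$ or $b$, and the induction is complete. \qed

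\end{document}
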